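\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Form Spectrum of Ricci-flat Manifolds]{Prescribed essential spectrum:\\ the case of Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show that every closed subset of $[0,\infty)$ which contains a half-line is the essential spectrum of the Hodge Laplacian on $7$-forms over a complete Ricci-flat manifold of dimension $17$. The same holds in a wide range of higher degrees and dimensions. The conjecture of Charalambous and Lu, that asymptotically nonnegative Ricci curvature makes the essential spectrum connected, therefore fails even under the Einstein equation $\mathrm{Ric}=0$. The main idea is to resolve a Calabi--Yau orbifold along infinitely many rational curves, each of which carries one small eigenvalue that we are free to choose. We then twist by a flat manifold, so that in the given degree only these curves contribute to the bottom of the essential spectrum.
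\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Hodge Laplacian $\Delta\geq 0$ of a complete noncompact Riemannian manifold $M^n$. We write $\ess(k,\Delta,M)$ for its essential spectrum on $L^2$ $k$-forms, that is, for what remains of the spectrum when the isolated eigenvalues of finite multiplicity are removed.

On functions, asymptotically nonnegative Ricci curvature forces this set to be $[0,\infty)$ \cite{wang,LZ}, and the case of $1$-forms follows \cite{CL2}. In the other degrees the bottom of the essential spectrum can be positive, even on a flat manifold. Charalambous and Lu \cite{CL} proved that if the full curvature tensor tends to zero at infinity, then the essential spectrum is connected in every degree. They proposed that only the Ricci curvature should matter.

\begin{conjecture}[{\cite[Conjecture 1.6]{CL}}]\label{conj}
If $\liminf_{x\to\infty}\mathrm{Ric}(x)\geq0$, then each of the sets $\ess(k,\Delta,M)$ is empty or a half-line.
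\end{conjecture}

The most rigid manifolds covered by the conjecture are the Ricci-flat ones. Their metrics are real analytic and cannot be modified locally, so the usual ways of opening a spectral gap are not available. Our main result shows that any bounded part of their essential spectrum can nevertheless be prescribed at will.

\begin{thm}\label{thm1}
Let $n$ be odd and $7\leq k\leq n-7$, or let $n$ be even and $10\leq k\leq n-10$. Let $S\subset[0,\infty)$ be a closed set which contains a half-line. If $n=2k\pm1$, assume also that $0\in S$. Then there is a complete orientable Ricci-flat manifold $M^n$ such that
\[
\ess(k,\Delta,M)=S.
\]
\end{thm}

\begin{corl}
Conjecture \ref{conj} is false for Ricci-flat manifolds. Already in dimension $15$, the essential spectrum of such a manifold can have isolated points, infinitely many gaps, or a Cantor set as an isolated part.
\end{corl}

The manifold $M$ is a free $\Z_2$-quotient of the product of a Calabi--Yau threefold with a compact flat manifold. To describe the threefold we need the following notation.

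\begin{Def}
Let $\iota$ be an isometric involution of a complete manifold $X$. A form $\xi$ is even if $\iota^*\xi=\xi$, and odd if $\iota^*\xi=-\xi$. We denote by $\sigma^+(j,X)$ and $\sigma^-(j,X)$ the spectra of $\Delta$ on even and on odd $j$-forms, and by $\ess^\pm(j,X)$ the corresponding essential spectra.
\end{Def}

\begin{thm}\label{thm2}
There is a constant $c_*>0$ with the following property. For every nonempty compact set $S_0\subset[0,c_*)$ there is a complete Ricci-flat K\"ahler manifold $X$ of complex dimension three, with a holomorphic isometric involution $\iota$, such that for $0\leq j\leq 6$
\[
\ess^+(j,X)=[0,\infty),\qquad
\ess^-(j,X)\cap[0,c_*)=
\begin{cases}
S_0, & j=3,\\
S_0\cup\{0\}, & j=2,4,\\
\emptyset, & \text{otherwise.}
\end{cases}
\]
\end{thm}

Gaps in the essential spectrum on functions were constructed by Lott \cite{Lott}, Post \cite{Post}, and Schoen and Tran \cite{ST}, necessarily in the presence of negative Ricci curvature. Eigenforms of complete Ricci-flat manifolds have recently been studied in \cite{ACCL}. We have found no Ricci-flat manifold with disconnected essential spectrum in the literature. The idea of prescribing an essential spectrum by a sequence of pieces, each with one low eigenvalue, goes back to the work of Hempel, Seco and Simon on Neumann Laplacians \cite{HSS}.

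Our construction draws on several known ones. The threefold $X$ is a noncompact analogue of those of Borcea \cite{Bor} and Voisin \cite{Voi}, in which the K3 surface is replaced by one of the surfaces of infinite topological type of Anderson, Kronheimer and LeBrun \cite{AKL}. Each singular curve is resolved by a gluing of Kummer type (cf.\ \cite{Don,BM}, and \cite{PLu} for flat singular curves). The principle that forms on a singular stratum reappear on the resolution, multiplied by the harmonic form of the Eguchi--Hanson space, is used by Joyce and Karigiannis \cite{JK} and is developed by Majewski \cite{Maj}. We need a version of it with a spectral gap that is uniform over infinitely many curves, which may degenerate. We obtain this from chain homotopies. As in the work of Dodziuk \cite{dod}, only $\mathcal C^0$ control of the metric is then required. Finally, we take from the examples in \cite{CL} the use of Hantzsche--Wendt manifolds to raise the spectrum in a given degree.

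Two metrics are called \emph{$\eta$-close} if $(1+\eta)^{-1}g\leq g'\leq(1+\eta)g$. As in \cite{CL}, $\Psi(\eta)$ stands for a quantity that tends to zero with $\eta$. We put $\jp x=(1+|x|^2)^{1/2}$ and $dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$. We fix $\alpha\in(0,1)$ and a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The paper is arranged as follows. In Section \ref{S2} we construct a Ricci-flat orbifold whose singular curves have prescribed first eigenvalues, and in Section \ref{S3} we resolve these curves one at a time. Section \ref{S4} contains the spectral analysis and the proof of Theorem \ref{thm2}. Theorem \ref{thm1} is deduced in Section \ref{S5}, and Section \ref{S6} discusses examples. A perturbation lemma for Hilbert complexes is proved in the Appendix.

\section{A Ricci-flat orbifold with prescribed singular curves}\label{S2}

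For $0<a\leq1$ and $x\in\R^3$ let
\[
V_a(x)=1+\sum_{p}\frac1{2|x-p|},\qquad p\in\{(0,0,\pm1),\ (\pm a,0,0)\}.
\]
On the segment $x=(0,0,t)$, $|t|<1$, we have $V_a=1+(1-t^2)^{-1}+(a^2+t^2)^{-1/2}$. The metric $V_a\,dt^2+V_a^{-1}d\varphi^2$, $\varphi\in\R/2\pi\Z$, closes up to a smooth $2$-sphere $\Sigma(a)$, which is a dumbbell when $a$ is small. Let $0<\lambda_1(a)\leq\lambda_2(a)\leq\cdots$ be its positive eigenvalues on functions.

\begin{lem}\label{dumbbell}
We have $\lambda_2(a)\geq1$ for all $a$, and $\lambda_1(a)$ takes every value in $(0,\lambda_1(1)]$.
\end{lem}

\begin{proof}
The area form is $dt\,d\varphi$ and the energy is $\int V_a^{-1}f_t^2+V_af_\varphi^2$. Since $V_a\geq1$, the nonzero Fourier modes in $\varphi$ have Rayleigh quotient at least $1$. For functions of $t$ we use $V_a^{-1}\geq\frac12|t|(1-|t|)$ and Legendre's inequality
\[
\int_0^1t(1-t)(f')^2\geq2\int_0^1f^2\qquad\text{whenever }\int_0^1f=0.
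\]
Thus the Rayleigh quotient is at least $1$ on the functions with mean zero on both halves of $\Sigma(a)$. These form a subspace of codimension two, so $\lambda_2(a)\geq1$.

The function $f(t)=\operatorname{arsinh}(t/a)$ has mean zero, and $\int_{-1}^1 V_a^{-1}(f')^2\leq2f(1)$, while $\int_{-1}^1 f^2\geq f(1/2)^2$. Hence $\lambda_1(a)\to0$ as $a\to0$. The lemma follows because $\lambda_1$ is continuous.
\end{proof}

Let $a_i\in(0,1]$, $i\geq 1$, be any sequence. Take points $p_i=(0,0,t_i)$ with $t_1\geq10$ and $t_{i+1}\geq2t_i$, and set
\[
V(x)=1+\sum_i\bigl(V_{a_i}(x-p_i)-1\bigr).
\]
On the ball $|x-p_i|\leq4$ the difference $V(x)-V_{a_i}(x-p_i)$ is harmonic. It is bounded there by an absolute constant, and its supremum tends to zero as $i\to\infty$.

We recall the Gibbons--Hawking construction for such a potential \cite{AKL}. Over the complement of the poles of $V$ take the circle bundle with a connection form $\vartheta$ such that $d\vartheta=*dV$, and add one point over each pole. The result is a smooth $4$-manifold $A$, with a smooth proper map $x:A\to\R^3$, on which $V|dx|^2+V^{-1}\vartheta^2$ is a complete Ricci-flat K\"ahler metric. The K\"ahler form and a parallel holomorphic $2$-form are
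\[
dx_3\wedge\vartheta+V\,dx_1\wedge dx_2,\qquad (dx_1+\sqrt{-1}\,dx_2)\wedge(V\,dx_3+\sqrt{-1}\,\vartheta).
\]
Over the segment $\{(0,0,t):|t-t_i|\leq1\}$ lies a smooth rational curve $\Sigma_i$ of self-intersection $-2$. Its metric is $\Psi(i^{-1})$-close to that of $\Sigma(a_i)$.

\begin{lem}
There is a holomorphic isometric involution $\kappa$ of $A$ which changes the sign of the holomorphic $2$-form, and whose fixed set is $\bigcup_i\Sigma_i$.
\end{lem}

\begin{proof}
The rotation by $\pi$ about the $x_3$-axis preserves $V$. Since the complement of the poles is simply connected, it lifts to an automorphism of the circle bundle which preserves $\vartheta$, and the lift is unique up to the circle action. Let $\kappa$ be the lift which is the identity over $p_1$. Then $\kappa^2=1$, and $\kappa$ extends to an isometry of $A$. It preserves the K\"ahler form and changes the sign of the holomorphic $2$-form.

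The poles cut the axis into intervals. Over each interval $\kappa$ acts on the circles by a constant $\pm1$. The complex curves over two adjacent intervals meet transversally at a fixed point, where $\kappa$ has complex determinant $-1$. The signs therefore alternate, and this gives the fixed set.
\end{proof}

Let $E=\C/2\pi\Z[\sqrt{-1}]$, and let $Y=A\times E$ have the product metric $g_Y$, with K\"ahler form $\omega_Y$. The involution $(\kappa,-1)$ preserves the holomorphic volume form of $Y$. The quotient
\[
X_0=Y/(\kappa,-1)
\]
is a Ricci-flat K\"ahler orbifold, with transverse singularity $\C^2/\pm1$ along the curves
\[
C_i=\Sigma_i\times\{\text{the four $2$-torsion points of }E\}.
\]
Translation by $\pi$ in $E$ induces an involution $\iota$ of $X_0$, which exchanges the four components of $C_i$ in pairs. Fourier expansion on $E$ shows that
\begin{equation}\label{gap0}
\Delta\geq1\quad\text{on the odd forms of }X_0.
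\end{equation}

For the analysis at infinity we use $\varrho=\min_i\jp{x-p_i}$ and the three weights
\[
s=\jp x^{-1/10}\varrho,\qquad b=\jp x^{-1/2},\qquad F=\sum_it_i^{-1/2}\jp{x-p_i}^{-4}.
\]
Splitting the sum at $t_i=|x|/2$, we see that
\begin{equation}\label{sum}
\sum_it_i^{-1/2}\jp{x-p_i}^{-1}\leq Cb.
\end{equation}
The point $p_i$ nearest to $x$ has $t_i\leq C\jp x$. Hence $C^{-1}b\varrho^{-4}\leq F\leq Cb\varrho^{-2}$, and so
\begin{equation}\label{weights}
s^2F\leq Cb,\qquad bs^{-2}\leq\jp x^{-3/10},\qquad (bs^{-2})^2\leq C\jp x^{-1/10}F.
\end{equation}

Outside the balls $|x-p_i|\leq3$ we have $|\nabla V|^2+|\nabla^2V|\leq C\varrho^{-2}$, and therefore $|Rm|\leq C\varrho^{-2}$. Over the $i$-th ball the curvature has a bound that depends only on $a_i$, because the other poles add a uniformly bounded harmonic function to the potential. \emph{We now choose $t_i$ so large that this bound is at most $t_i^{1/5}$.} Then $|Rm|\leq Cs^{-2}$ on $Y$.

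For $y\in Y$ and a small fixed $c>0$, pull $g_Y$ back by the exponential map to the ball of radius $c\,s(y)$, and rescale this ball to unit size. Since $Y$ is Ricci-flat, the resulting metrics have uniformly bounded geometry to all orders. We write $|\cdot|_{l,\alpha}(y)$ for the $\mathcal C^{l,\alpha}$ norm on this ball, and call it the norm \emph{at scale $s$}. Tensors are measured by their components in $g_Y$-orthonormal frames, so that $|dd^c\phi|_{0,\alpha}\leq Cs^{-2}|\phi|_{2,\alpha}$. The three weights vary by bounded factors on each ball.

\begin{lem}\label{barrier}
There is a smooth function $u=u(x)>0$ on $X_0$ with $\Delta u=F$ and $|u|_{2,\alpha}\leq Cb$.
\end{lem}

\begin{proof}
On functions of $x$ the Laplacian of $Y$ is $V^{-1}\Delta_{\R^3}$. Let $u$ be the Newtonian potential of $VF$. The function $V$ is bounded except for four poles near each $p_i$, and $F\leq Ct_i^{-1/2}$ near $p_i$. Thus $u$ is at most a constant times the sum in \eqref{sum}. Being bounded, $u$ satisfies $\Delta u=F$ also over the poles. The Schauder estimates and \eqref{weights} give the bound on $|u|_{2,\alpha}$.
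\end{proof}

\section{Resolution of the singular curves}\label{S3}

Let $X_i$ be obtained from $X_0$ by blowing up $C_1,\dots,C_i$, and let $X$ be the manifold obtained by blowing up all the $C_i$. The involution $\iota$ lifts to these spaces. The blow-ups are crepant, so $\mu=\omega_Y^3$ extends to a smooth positive volume form on each of them, and a K\"ahler form $\omega$ with $\omega^3=\mu$ is Ricci-flat.

The transverse model is the resolution $N=T^*\mathbb{CP}^1$ of the flat cone $N_0=\C^2/\pm1$. Let $v$ be the variable in $\C^2$. The Eguchi--Hanson metric \cite{EH} on $N$ is
\[
\omega_N=dd^c\Phi(|v|^2),\qquad\Phi'(\rho)=\sqrt{1+\rho^{-2}},\qquad\Phi(\rho)=\rho+O(\rho^{-1})\ \text{ as }\rho\to\infty.
\]
It has the volume form of the flat metric, and $\Phi(\rho)-\log\rho$ is a smooth function of $\rho^2$. Write the round metric of $S^3$ as $\theta^2+g_{FS}$, where $\theta$ is the contact form. In terms of the smooth function $r=(|v|^4+1)^{1/4}$,
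\begin{equation}\label{EH}
g_N=\frac{dr^2}{1-r^{-4}}+r^2(1-r^{-4})\theta^2+r^2g_{FS},\qquad\text{so that}\quad\Delta r^{-1}=r^{-3}+3r^{-7}.
\end{equation}

We use the following theorem of Grauert \cite{Gr}: a smooth rational curve of negative self-intersection in a complex surface has a neighborhood biholomorphic to a neighborhood of the zero section in its normal bundle. Apply it to the image of $\Sigma_i$ in the smooth surface $A/\kappa$, and pass to the branched double cover. This identifies a neighborhood of $C_i$ in $X_0$, $\iota$-equivariantly, with a neighborhood of the zero section in $\nu/\pm1$, where $\pi:\nu=\mathcal O(-2)\oplus\mathcal O\to C_i$. The blow-up replaces each fiber $N_0$ by $N$.

Given a Hermitian metric on $\nu$ and a metric on $C_i$, the Chern connection defines a metric on the blow-up for which $\pi$ is a Riemannian submersion with fibers $(N,\eps^2g_N)$. We call it the \emph{model metric at scale $\eps$}. With flat fibers we obtain the \emph{flat model metric} on $\nu/\pm1$.

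\begin{Def}
A K\"ahler form $\omega$ on $X_i$ is admissible if it is $\iota$-invariant, $\omega^3=\mu$, and outside a compact set $\omega=\omega_Y+dd^c\phi$ with $|\phi|_{2,\alpha}\leq Cb$ for some $C$.
\end{Def}

\begin{prop}\label{step}
Let $\omega$ be admissible on $X_{i-1}$, give $\nu$ and $C_i$ the metrics induced by $\omega$, and let $\eta>0$. If $R$ is large enough, and then $\eps$ is small enough, there is an admissible form $\omega'$ on $X_i$ with the following properties.
\begin{enumerate}
\item On $U=\{|v|<3R\eps\}$ it is $\eta$-close to the model metric at scale $\eps$.
\item Outside $U$ it is $\eta$-close to $\omega$, and $\omega'=\omega+dd^c\phi$.
\item We have $|\phi|_{2,\alpha}\leq\eta b$ on $\{\varrho\geq3\}$. Moreover, as $\eps\to0$, $\phi$ tends to zero in $\mathcal C^{2,\alpha}$ on compact subsets of $X_{i-1}\setminus C_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The constants in this proof may depend on $\omega$ and $i$, but not on $R$ or $\eps$. We always take $\eps$ small in terms of $R$.

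\emph{Step 1: an approximate solution.} The transverse singularity is rational, so the zero section of $\nu$ has arbitrarily small tubular neighborhoods with $H^1(\mathcal O)=0$. On one of them the exact $(1,1)$-form $\omega-\pi^*(\omega|_{C_i})$ equals $dd^c\psi$. We may assume that $\psi$ is $\iota$-invariant and even in $v$. Its restriction to $C_i$ is harmonic, so we may also assume that this restriction is zero. Taylor expansion gives
\[
\psi=|v|^2+q+\psi_4,\qquad\psi_4=O(|v|^4),
\]
where $q$ is the real part of a smooth section of $\mathrm{Sym}^2\nu^*$. Note that $q$ is smooth on the blow-up. With $\chi_\eps=\chi(|v|/(R\eps))$, define near $C_i$
\[
\tilde\omega=\pi^*(\omega|_{C_i})+dd^c\Bigl(q+\chi_\eps\,\eps^2\Phi(|v|^2/\eps^2)+(1-\chi_\eps)(|v|^2+\psi_4)\Bigr).
\]
This form extends smoothly over the exceptional divisor. It equals $\omega$ for $|v|\geq2R\eps$, and we extend it to $X_i$ by $\omega$.

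At a point of $C_i$ take a holomorphic coordinate and a holomorphic frame of $\nu$, both unitary at that point, and dilate all coordinates by $\eps^{-1}$. As $\eps\to0$ the function $\eps^{-2}q$ converges to a pluriharmonic function, and $\eps^{-2}\psi_4\to0$. Hence $\eps^{-2}\tilde\omega$ converges smoothly on compact sets, uniformly in the point, to the product of $\C$ with $(N,\omega_R)$, where
\[
\omega_R=dd^c\bigl(\chi(|v|/R)\Phi(|v|^2)+(1-\chi(|v|/R))|v|^2\bigr).
\]
This form satisfies $|\nabla^l(\omega_R-\omega_N)|\leq C(l)R^{-4}r^{-l}$. In the same way the rescaled model metric converges to $\C\times(N,\omega_N)$, and $\eps^{-6}\mu$ converges to the cube of the K\"ahler form of this product. It follows that $\tilde\omega$ is K\"ahler, that it is $CR^{-4}$-close to the model metric on $U$, and that
\begin{equation}\label{error}
\mu=(1+f_0)\tilde\omega^3,\qquad\operatorname{supp}f_0\subset\{|v|\leq2R\eps\},\qquad|f_0|_{0,\alpha}\leq CR^{-4}.
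\end{equation}
Here and below $r=(|v|^4+\eps^4)^{1/4}$, and the norm is taken at scale $r$.

Fix a small $\delta>0$ and let $T=\{|v|\leq\delta\}$. For $2R\eps\leq|v|\leq\delta$ the metric $\tilde\omega=\omega$, seen at scale $r$, is within $O(\delta)$ of a flat metric, and $r/|v|=1+O(R^{-4})$, with derivatives. On $\R^4$ we have $\Delta|v|^{-1}=|v|^{-3}$. Together with \eqref{EH} and the convergence above, this shows that $\tilde\omega$ has uniformly bounded geometry at scale $r$ on $T$, and that
\begin{equation}\label{inner}
\Delta_{\tilde\omega}r^{-1}\geq\tfrac12r^{-3}\quad\text{on }T.
\end{equation}
Put $(\hat s,\hat b,\hat F)=(r,r^{-1},r^{-3})$ on $T$, and $(\hat s,\hat b,\hat F)=(s,b,F)$ outside $T$. H\"older norms are now taken at scale $\hat s$. On the compact region that lies between $T$ and the end, we use a fixed finite atlas.

\emph{Step 2: the linear problem.} By admissibility, Lemma \ref{barrier} and \eqref{weights},
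\[
|\Delta_\omega u-F|\leq C(bs^{-2})^2=o(F)\quad\text{at infinity}.
\]
So $\Delta_\omega u\geq F/2$ outside a compact set. We enlarge this set to contain $\{|v|\leq2\delta\}$ and the earlier exceptional divisors, and we choose $m>0$ smaller than the minimum of $u$ on it. Then $\min(u,m)$ is weakly superharmonic, and its Laplacian is at least $F/2$ outside the compact set $\Omega=\{u\geq m\}$. By cutting off the solution of a Dirichlet problem on a larger domain, we find a compactly supported smooth function $\zeta\geq0$ on $X_{i-1}$ with $\Delta_\omega\zeta=1$ near $\Omega$. Set
\[
w=\chi(|v|/\delta)\,r^{-1}+B\bigl(1-\chi(|v|/\delta')\bigr)\zeta+B'\min(u,m),
\]
with constants chosen in the following order. First, $B$ exceeds by $1$ a bound for the absolute value of the Laplacian of the first term on $\delta\leq|v|\leq2\delta$. Next, $\delta'<\delta/2$ is so small that the error $O(B\delta'^{-2})$, which the second cutoff creates on $\delta'\leq|v|\leq2\delta'$, is less than $\frac14r^{-3}$. Finally, $B'$ is so large that $B'F/4\geq B|\Delta_\omega\zeta|$. For $2R\eps<\delta'$, inequality \eqref{inner} gives
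\[
0<w\leq C\hat b,\qquad\Delta_{\tilde\omega}w\geq C^{-1}\hat F\quad\text{weakly on }X_i.
\]

Let $\|f\|=\sup\hat F^{-1}|f|_{0,\alpha}$. If $\|f\|<\infty$, the maximum principle bounds the Dirichlet solutions of $\Delta_{\tilde\omega}\phi=f$ on an exhaustion of $X_i$ by $C\|f\|w$. By monotonicity, applied to the positive and negative parts of $f$, they converge to a solution $Gf$. The operator $G$ is linear and commutes with $\iota$. Since $\hat s^2\hat F\leq C\hat b$, the Schauder estimates give
\begin{equation}\label{green}
|Gf|_{2,\alpha}\leq C\|f\|\,\hat b,\qquad|dd^cGf|_{0,\alpha}\leq C\|f\|\,\hat b\hat s^{-2}.
\end{equation}

\emph{Step 3: the nonlinear problem.} We have
\[
(\tilde\omega+dd^c\phi)^3=\bigl(1-\tfrac14\Delta_{\tilde\omega}\phi+\mathcal Q(dd^c\phi)\bigr)\tilde\omega^3,
\]
where $\mathcal Q$ is the sum of a quadratic and a cubic term. For $\phi=4Gf$ the equation $(\tilde\omega+dd^c\phi)^3=\mu$ becomes
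\begin{equation}\label{fix}
f=\mathcal Q(4dd^cGf)-f_0.
\end{equation}
By \eqref{error}, $\|f_0\|\leq C'\eps^3/R$. By \eqref{weights} and $r\geq\eps$,
\[
\hat b\hat s^{-2}\leq C\eps^{-3},\qquad(\hat b\hat s^{-2})^2\leq C\eps^{-3}\hat F.
\]
Thus on the ball $\|f\|\leq2C'\eps^3/R$ we have $|dd^cGf|_{0,\alpha}\leq C/R$, and the right side of \eqref{fix} has Lipschitz constant at most $C/R$. For large $R$ it is a contraction of this ball. The fixed point is $\iota$-invariant. It gives a K\"ahler form $\omega'=\tilde\omega+dd^c\phi$, which is smooth by elliptic regularity, with
\[
(\omega')^3=\mu,\qquad|dd^c\phi|\leq C/R,\qquad|\phi|_{2,\alpha}\leq C\eps^3\hat b.
\]
All the assertions follow.
\end{proof}

We now iterate. At step $i$ we obtain numbers $R_i$ and $\eps_i$, a tube $U_i\subset X$, and its image $U_i^0\subset X_0$. Let $g_i$ be the model metric at scale $\eps_i$ on $U_i$, and let $g_i^0$ be the flat model metric on $U_i^0$. In both we use the Hermitian metric on $\nu$ from step $i$, but on the base $C_i$ we use the metric induced by $g_Y$.

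\begin{prop}\label{limit}
For every $\eta>0$ there is a complete $\iota$-invariant Ricci-flat K\"ahler metric $g$ on $X$ such that
\begin{enumerate}
\item $g$ is $\eta$-close to $g_Y$ outside $\bigcup U_i$, and $g_Y$ is $\eta$-close to $g_i^0$ on $U_i^0$;
\item $g$ is $\min(\eta,\Psi(i^{-1}))$-close to $g_i$ on $U_i$;
\item on $\{\varrho\geq3\}$ its K\"ahler form is $\omega_Y+dd^c\phi$, with $|\phi|_{2,\alpha}\leq b$.
\end{enumerate}
At step $i$ we are free to take $R_i$ as large as we wish, and then $\eps_i$ as small as we wish.
\end{prop}

\begin{proof}
Start from $\omega_0=\omega_Y$. Obtain $\omega_i$, with potential $\phi_i$, from $\omega_{i-1}$ by Proposition \ref{step}, with a tolerance $\eta_i$ such that $\sum\eta_i$ is small. Take $\eps_i$ so small that $\omega_{i-1}$ is $\eta_i$-close on $U_i^0$ to its own flat model metric. By part (3) of Proposition \ref{step} we can also arrange that, on every compact subset of $X$, a tail of the series $\sum\phi_i$ converges in $\mathcal C^{2,\alpha}$. Then the $\omega_i$ converge to a K\"ahler form whose cube is $\mu$. It is smooth by elliptic regularity.

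Properties (1) and (3) follow by summing the tolerances. So does (2), once we know that $\omega_{i-1}$ and $\omega_Y$ are $\Psi(i^{-1})$-close on $C_i$. Their difference there is $\sum_{l<i}dd^c\phi_l$. The $l$-th term is bounded by $C\eta_l$, and it tends to zero at infinity by admissibility and \eqref{weights}. The claim follows by dominated convergence. Completeness follows from (1), since $x:X\to\R^3$ is proper and $U_i\subset\{|x-p_i|\leq2\}$.
\end{proof}

\section{The low spectrum of the resolution}\label{S4}

We use the language of Hilbert complexes \cite{BL}. Such a complex is a finite sequence of Hilbert spaces with closed, densely defined operators $d$ such that $d^2=0$, and its Laplacian is $dd^*+d^*d$. Chain maps and homotopies are bounded and preserve the domain of $d$. If the complex is acyclic, then its Laplacian is invertible, and $h=d^*\Delta^{-1}$ satisfies $dh+hd=1$. The $L^2$ forms on a Riemannian manifold or orbifold, with the maximal domain for $d$, form a Hilbert complex. In the complete case its Laplacian is the Hodge Laplacian. For a compact manifold with boundary its cohomology is the de Rham cohomology.

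We begin with a single fiber. By \eqref{EH}, the form $d(r^{-2}\theta)$ on $N$ is anti-self-dual and is $O(r^{-4})$. For $R\geq1$ let
\[
\tau_R=\frac1{\sqrt2\,\pi}\,d\bigl(\chi(|v|/R)\,r^{-2}\theta\bigr),\qquad\Pi_R\,\xi=-\Bigl(\int_N\xi\wedge\tau_R\Bigr)\tau_R.
\]
The form $\tau_R$ is smooth and closed on $N$, and it is supported in $\{|v|\leq2R\}$. Stokes' theorem gives the first of the following relations. The second holds because $\tau_R$ converges in $L^2$ to an anti-self-dual form:
\begin{equation}\label{tau}
\int_N\tau_R\wedge\tau_R=-1,\qquad\lim_{R\to\infty}\|\tau_R\|_{L^2}=1.
\end{equation}
Let $\cF$ and $\cF_0$ be the complexes of $L^2$ forms on $N$ and on $N_0$.

\begin{lem}\label{fiber}
There are chain maps $P:\cF\to\cF_0$ and $Q:\cF_0\to\cF$, and for each $R\geq2$ a homotopy $H_R$ on $\cF$, all $U(2)$-equivariant, such that
\[
QP=1-\Pi_R-dH_R-H_Rd.
\]
The maps $P$ and $Q$ do not depend on $R$. The operators $P-1$, $Q-1$ and $H_R$ depend only on the restriction of a form to $\{|v|\leq5R/2\}$, and their values are supported in that set.
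\end{lem}

\begin{proof}
The cohomology of $D=\{|v|\leq5\}\subset N$ is that of $S^2$, and it is spanned by $1$ and $\tau_1$. Let $m\xi$ be the mean over $D$ of the degree zero part of $\xi$. Then $m+\Pi_1$ is a chain projection of the $L^2$ complex of $D$ onto the span of $1$ and $\tau_1$. Its kernel is acyclic, so there is an equivariant homotopy $h_D$ with $dh_D+h_Dd=1-m-\Pi_1$. Let $\chi_1=\chi(|v|/2)$ and $H_1=\chi_1h_D$, and put
\[
P=1-\Pi_1-dH_1-H_1d=(1-\chi_1)+\chi_1m-d\chi_1\wedge h_D.
\]
On $\{|v|\leq2\}$ the form $P\xi$ is a constant function. We may therefore regard $P$ as a chain map into $\cF_0$.

On $D_0=\{|v|\leq2\}\subset N_0$ we have in the same way $dh_{D_0}+h_{D_0}d=1-m_0$, where $m_0$ is the mean over $D_0$. With $\chi_0=\chi(2|v|)$, the operator
\[
Q=(1-\chi_0)+\chi_0m_0-d\chi_0\wedge h_{D_0}
\]
is a chain map whose values are constant functions on $\{|v|\leq1/2\}$. We regard it as a map into $\cF$. It fixes every form which is a constant function on $D_0$, so $QP=1-\Pi_1-dH_1-H_1d$.

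Finally, $\tau_R-\tau_1=d\beta$ for an invariant $1$-form $\beta$ supported in $\{1\leq|v|\leq2R\}$. The operator
\[
H'\xi=-\Bigl(\int_N\xi\wedge\tau_R\Bigr)\beta+\Bigl(\int_N\xi\wedge\beta\Bigr)\tau_1
\]
satisfies $dH'+H'd=\Pi_R-\Pi_1$, by Stokes' theorem. We take $H_R=H_1-H'$.
\end{proof}

Let $g$ be as in Proposition \ref{limit}, with $\eta\leq1$. We take $R_i\geq2$ with $R_i\to\infty$ and $\|\tau_{R_i}\|_{L^2}\leq1+\eta$. Let $\cH$ and $\cH_0$ be the complexes of odd $L^2$ forms on $(X,g)$ and on $(X_0,g_Y)$. Let $\cC_i$ be the complex of odd $L^2$ forms on $C_i$, with all degrees raised by two, and let $\cC=\bigoplus_i\cC_i$.

We apply Lemma \ref{fiber} in the fibers of $U_i$ and $U_i^0$, after dilating them by $\eps_i^{-1}$. The connection identifies a form on either tube with a form on $C_i$ whose values are forms on the fiber. This identification is isometric for the model metrics. Under it
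\begin{equation}\label{split}
d=d_V+d_H+\Theta,
\end{equation}
where $d_V$ is the differential of the fiber, $d_H$ is the covariant exterior derivative, and $\Theta$ is contraction with the curvature of the connection \cite[Proposition 10.1]{BGV}. The curvature is a horizontal $2$-form whose values are vector fields of the $U(2)$-action. On the tubes these fields have length $O(R_i\eps_i)$, so
\[
\|\Theta\|\leq L_iR_i\eps_i,
\]
with a constant $L_i$ that is determined before $R_i$ and $\eps_i$ are chosen. An equivariant operator on the fiber acts on the tube, with the usual sign rule, and commutes with $d_H$ in the graded sense. The dilation leaves the norm of an operator of degree $0$ unchanged, and multiplies the norm of an operator of degree $-1$ by $\eps_i$.

Extend $\theta$ to the tube by means of the connection. It is then a constant multiple of $d^c\log|v|^2$. The dilated formula for $\tau_{R_i}$, with $d$ now the differential of the total space, defines a smooth closed $\iota$-invariant form $\hat\tau_i$ with compact support in $U_i$. By \eqref{split} it differs from the fiberwise form $\tau_{R_i}$ by a horizontal $2$-form of pointwise size $O(L_i)$. The $L^2$ norm of this difference on each fiber is $O(L_iR_i^2\eps_i^2)$. Define chain maps
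\[
J_i:\cC_i\to\cH,\quad J_i\gamma=\pi^*\gamma\wedge\hat\tau_i,\qquad\qquad J_i':\cH\to\cC_i,\quad J_i'\xi=-\pi_*(\xi\wedge\hat\tau_i),
\]
where $\pi_*$ is integration over the fiber. By \eqref{tau} and Proposition \ref{limit}, if the $\eps_i$ are small enough, then
\begin{equation}\label{J}
J_i'J_i=1,\qquad\|J_i\|,\ \|J_i'\|\leq1+\min\bigl(\Psi(\eta),\Psi(i^{-1})\bigr).
\end{equation}
Here $\Psi(\eta)$ depends on $\eta$ alone. Since the tubes are disjoint, these maps add up to chain maps $J:\cC\to\cH$ and $J':\cH\to\cC$ with $J'J=1$.

The next result says that $\cC$ accounts for all of the low odd spectrum. It is essential that the constant does not depend on the shapes of the curves.

\begin{prop}\label{gap}
There is an absolute constant $c_0\in(0,1)$ such that, if $\eta$ is smaller than an absolute constant and the $\eps_i$ are small enough, the Laplacian of the complex $\cK=\ker J'$ is at least $c_0$.
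\end{prop}

\begin{proof}
Extend the fiberwise operators $P$ and $Q$ by the identity outside the tubes, and extend the operators $H_{R_i}$ by zero. They commute with $\iota$, so we obtain operators
\[
P:\cH\to\cH_0,\qquad Q:\cH_0\to\cH,\qquad H:\cH\to\cH.
\]
By Proposition \ref{limit}, $\|P\|$ and $\|Q\|$ are bounded by an absolute constant $B_1$. For small $\eps_i$ we have $\|H\|\leq1$. By \eqref{split} and Lemma \ref{fiber}, on the $i$-th tube
\begin{gather*}
dP-Pd=\Theta P-P\Theta,\qquad dQ-Qd=\Theta Q-Q\Theta,\\
dH+Hd=1-\Pi_{R_i}-QP+\Theta H+H\Theta.
\end{gather*}
These identities hold in the sense of distributions when applied to smooth compactly supported forms. Such forms are a core for $d$, and the right sides are bounded. Hence $P$, $Q$ and $H$ preserve the domains of $d$, and the identities hold on these domains. On the $i$-th tube both $\|\Theta\|$ and $\|J_iJ_i'-\Pi_{R_i}\|$ tend to zero with $\eps_i$. We can therefore choose the $\eps_i$ so that each of the operators
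\[
dP-Pd,\qquad dQ-Qd,\qquad dH+Hd-(1-JJ'-QP)
\]
has norm at most $\eta$.

By \eqref{gap0} there is a homotopy $h_0$ on $\cH_0$ with $dh_0+h_0d=1$ and $\|h_0\|\leq1$. The operator $h=H+Qh_0P$ then satisfies
\[
dh+hd=1-JJ'+\mathcal E,\qquad\|h\|\leq B_0:=1+B_1^2,\qquad\|\mathcal E\|\leq(1+2B_1)\eta.
\]
Let $\Pi_\cK=1-JJ'$, which is a chain projection onto $\cK$. For small $\eta$ we have $\|\Pi_\cK\|\leq3$ and $\|\Pi_\cK\mathcal E\|\leq1/2$. If $\xi\in\cK$ is closed, then
\[
\xi=d(\Pi_\cK h\xi)-\Pi_\cK\mathcal E\xi.
\]
The last term is again a closed element of $\cK$, and its norm is at most $\|\xi\|/2$. By iteration, $\xi=d\gamma$ with $\gamma\in\cK$ and $\|\gamma\|\leq6B_0\|\xi\|$. Thus $\cK$ is acyclic, and its Laplacian is at least $c_0=(6B_0)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c_*=\min(c_0/2,\lambda_1(1))$. By Lemma \ref{dumbbell} we can choose the $a_i$ so that the set of subsequential limits of $\lambda_1(a_i)$ is $S_0$. Construct $(X,g)$ as above.

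The complex $\cC_i$ consists of two copies of the complex of the sphere $\Sigma_i$. On a sphere, the spectrum on $2$-forms equals the spectrum on functions, and the spectrum on $1$-forms is its positive part. Since $\Sigma_i$ is $\Psi(i^{-1})$-close to $\Sigma(a_i)$ and $\lambda_2(a_i)\geq1$, the essential spectrum of $\cC$ in $[0,c_*)$ is $S_0$ in degree $3$, is $S_0\cup\{0\}$ in degrees $2$ and $4$, and is empty in the other degrees. We claim that $\cH$ has the same essential spectrum in $[0,c_*)$.

For $l\geq1$ let $\cK_l=\bigcap_{i\geq l}\ker J_i'$. The formula $(\gamma,\xi)\mapsto J\gamma+\xi$ defines isomorphisms of complexes
\[
\Bigl(\bigoplus_{i<l}\cC_i\Bigr)\oplus\cK\longrightarrow\cK_l,\qquad\qquad\Bigl(\bigoplus_{i\geq l}\cC_i\Bigr)\oplus\cK_l\longrightarrow\cH.
\]
Since $J_i'J_i=1$, we have $\|J_i-(J_i')^*\|^2\leq\|J_i\|^2+\|J_i'\|^2-2$. So by \eqref{J} the map $J_i$ is almost isometric, and its image is almost orthogonal to $\ker J_i'$. The first isomorphism and its inverse therefore have norm at most $1+\Psi(\eta)$, uniformly in $l$. The second and its inverse have norm at most $1+\Psi(l^{-1})$.

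A finite sum of the $\cC_i$ has no essential spectrum. If $\eta$ is smaller than an absolute constant, Proposition \ref{gap} and Lemma \ref{perturb}, applied to the first isomorphism, show that the essential spectrum of $\cK_l$ lies in $[c_0/2,\infty)$ for every $l$. The essential spectrum of $\bigoplus_{i\geq l}\cC_i$ is that of $\cC$. We apply Lemma \ref{perturb} to the second isomorphism and let $l\to\infty$. This proves the claim.

It remains to consider even forms. Let a base point go to infinity along the $x_1$-axis. Near it $V\to1$, and the potential $\phi$ in Proposition \ref{limit}(3) tends to zero in $\mathcal C^{2,\alpha}$, hence smoothly by elliptic regularity. So the pointed manifolds converge smoothly to the flat product $\R^3\times S^1\times E$, on which $\iota$ is a translation of $E$. Multiply a parallel $j$-form on this product by $e^{\sqrt{-\lambda}\,x_1}$, where $\lambda\geq0$, and by cutoff functions $\chi(|x|/L)$ with $L\to\infty$. Transplanted to disjoint regions far out in $X$, these give a Weyl sequence of even forms for $\lambda$. Hence $\ess^+(j,X)=[0,\infty)$.
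\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S5}

To remove the even spectrum we use flat rational homology spheres \cite{Sz}, whose construction we recall. Let $m\geq3$ be odd. For $1\leq i\leq m-1$ define an isometry of $T^m=\R^m/\Z^m$ by
\[
\gamma_i(y)=D_iy+\tfrac12(e_i+e_{i+1}),
\]
where $D_i$ fixes $e_i$ and changes the sign of the other basis vectors. These are commuting involutions, and they generate a group $\Gamma\cong\Z_2^{m-1}$. For a nonempty set $I$ of indices, $\prod_{i\in I}\gamma_i$ acts on one coordinate as the translation by $1/2$. This is the coordinate $\min I$ if $|I|$ is odd, and the coordinate $\max I+1$ if $|I|$ is even. So $\Gamma$ acts freely. Its linear parts are all the diagonal matrices with entries $\pm1$ and determinant $1$. Hence $K^m=T^m/\Gamma$ is an orientable flat manifold. Moreover, two distinct forms $dy_I$ and $dy_{I'}$ transform by the same character of $\Gamma$ exactly when $I$ and $I'$ are complementary in $\{1,\dots,m\}$.

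For $0<l<m$ let $Z_{m,l}$ be the double cover of $K^m$ defined by the character of $dy_1\wedge\dots\wedge dy_l$, and let $\iota$ be the deck transformation. The even harmonic forms of $Z_{m,l}$ have degrees $0$ and $m$. The odd ones have degrees $l$ and $m-l$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By the Hodge star we may assume that $k\geq n/2$. Define a compact flat manifold of dimension $n-6$ by
\[
Z=Z_{n-6,\,k-3}\quad(n\text{ odd}),\qquad Z=Z_{n-9,\,k-3}\times K^3\quad(n\text{ even}),
\]
with $\iota$ acting trivially on $K^3$. For odd $n$, the even harmonic forms have degrees $0,\ n-6$, and the odd ones have degrees $k-3,\ n-k-3$. For even $n$ these degrees are $0,\ 3,\ n-9,\ n-6$ and $k-3,\ k,\ n-k-6,\ n-k-3$, respectively. In both cases:
\begin{enumerate}
\item[(a)] there is no even harmonic form in the degrees $k-6,\dots,k$;
\item[(b)] there is an odd harmonic form of degree $k-3$;
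\item[(c)] there is no odd harmonic form of degree $k-2$ or $k-4$, unless $n=2k\pm1$.
\end{enumerate}

Let $\Lambda_1$ be the smallest positive eigenvalue of $Z$ in any degree, and let $\Lambda_2$ be the smallest eigenvalue on even $k$-forms. By (a), $\Lambda_2\geq\Lambda_1$. Scale $Z$ so that $\Lambda_2<c_*$. Since we can rescale the final metric, we may replace $S$ by any positive multiple of it, and so assume that $[\Lambda_1,\infty)\subset S$. Let $X$ be given by Theorem \ref{thm2} for $S_0=S\cap[0,\Lambda_2]$, and let
\[
M=(X\times Z)/(\iota,\iota).
\]
The involution acts freely and preserves the orientation. Thus $M$ is a complete orientable Ricci-flat manifold of dimension $n$.

The forms on $M$ are the invariant forms on $X\times Z$. Expanding them in eigenforms of $Z$, whose eigenvalues tend to infinity, we get
\[
\ess(k,\Delta,M)=\bigcup_{j=0}^6\ \bigcup_{\pm}\ \bigl(\ess^\pm(j,X)+\sigma^\pm(k-j,Z)\bigr).
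\]
The even term with $j=0$ is $[\Lambda_2,\infty)$. By (b), the odd term with $j=3$ contains $S_0$. Hence $S\subset\ess(k,\Delta,M)$.

Conversely, let $\lambda\in\ess(k,\Delta,M)$. If $\lambda\geq\Lambda_1$, then $\lambda\in S$. If $\lambda<\Lambda_1$, then $\lambda$ comes from a harmonic form of $Z$, which is odd by (a). By Theorem \ref{thm2} and (c), either $\lambda\in S_0$, or $\lambda=0$ and $n=2k\pm1$. In both cases $\lambda\in S$.
\end{proof}

\section{Examples and Further Remarks}\label{S6}

\begin{example}
Take $n=15$, $k=7$ and $S=\{0\}\cup[1,\infty)$, or let $S$ be the union of $[2,\infty)$ with the middle-thirds Cantor set. The manifolds of Theorem \ref{thm1} for these two sets are diffeomorphic to the one for $S=[0,\infty)$. Indeed, the parameters $a_i$ and $t_i$ do not affect the smooth structure of $X$ or the action of $\iota$. So the topology of a Ricci-flat manifold does not decide whether its essential spectrum is connected.
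\end{example}

\begin{example}
Each of our manifolds is finitely covered by $X\times T^{n-6}$. By Theorem \ref{thm2}, this cover has essential spectrum $[0,\infty)$ in every degree. So among Ricci-flat manifolds, connectedness of the essential spectrum is not inherited by finite quotients.
\end{example}

We end by comparing our examples with \cite{CL}. Far from the exceptional divisors, $M$ looks like the product of $\R^3$ with a compact flat manifold. This region contributes a half-line, as the analysis in \cite{CL} predicts. The rest of the essential spectrum is carried by the exceptional divisors. The curvature is unbounded along them, but it is pure Weyl curvature. It enters the Weitzenb\"ock formula in degrees $2,\dots,n-2$, and no hypothesis on the Ricci tensor can detect it.

Our construction always produces a half-line, and it needs enough room for the flat factor. It does not decide which closed sets without a half-line occur for Ricci-flat metrics, nor what happens for such metrics when $2\leq k\leq6$.

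\appendix

\section{A perturbation lemma for Hilbert complexes}

The following is an abstract form of the continuity of the spectrum under $\mathcal C^0$ changes of the metric (cf.\ \cite{dod,CL2}).

\begin{lem}\label{perturb}
Let $T$ be an isomorphism between Hilbert complexes with Laplacians $\Delta$ and $\Delta'$, and suppose that $\|T\|,\|T^{-1}\|\leq1+\eta$, where $\eta\leq1/2$. Then, in each degree, the essential spectra of $(1+\Delta)^{-1}$ and $(1+\Delta')^{-1}$ are at Hausdorff distance at most $C\eta$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Identify the Hilbert spaces by the unitary part of $T$. Then $\|T-1\|\leq\eta$. The map $T\oplus T$ carries the graph of $d$ onto the graph of $d'$, so the orthogonal projections onto the two graphs differ by $O(\eta)$ in norm. The diagonal blocks of the projection onto the graph of $d$ are $(1+d^*d)^{-1}$ and $1-(1+dd^*)^{-1}$. The images of $d$ and $d^*$ are orthogonal, and so
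\[
(1+\Delta)^{-1}=(1+d^*d)^{-1}+(1+dd^*)^{-1}-1.
\]
Hence $\|(1+\Delta)^{-1}-(1+\Delta')^{-1}\|\leq C\eta$. The distance between the essential spectra of two bounded self-adjoint operators is at most the norm of their difference.
\end{proof}

\end{document}
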